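# The Iliev–Ranestad projection theorem via Hankel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev and Ranestad proved that a nodal hyperplane section of LG(3,6), projected from its node, is a five-dimensional linear section of Gr(2,6) containing a four-dimensional quadric, and that the general such section arises in this way. We give a short elementary proof, valid in every characteristic. The two varieties are parametrized by the minors of order at most two of a 3×3 and a 2×4 Hankel matrix, and these minors span the same space of polynomials.

## 1. Introduction

Let $k$ be an algebraically closed field and $V$ a six-dimensional vector space over $k$. Write
$$\Sigma=\mathrm{LG}(3,6)\subset\mathbf P^{13},\qquad G=\mathrm{Gr}(2,V)\subset\mathbf P(\wedge^2V)=\mathbf P^{14}.$$
A *node* is a hypersurface double point whose projectivized tangent cone is a smooth quadric. The *projection* of a variety from a point is the closure of its image.

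**Theorem 1** (Iliev–Ranestad [IR], for $k=\mathbf C$). *There is a linear subspace $L_0\cong\mathbf P^{11}$ of $\mathbf P^{14}$ with the following properties.*

**(a)** *The scheme $Z_0=G\cap L_0$ is integral of dimension five and contains a smooth four-dimensional quadric.*

**(b)** *Hyperplane sections of $\Sigma$ with a node exist. Each of them is smooth away from its node, and its projection from the node is projectively equivalent to $Z_0$.*

**(c)** *The subspaces $L\cong\mathbf P^{11}$ for which $G\cap L$ contains a four-dimensional quadric form an irreducible family, in which the $\mathrm{GL}(V)$-orbit of $L_0$ is open and dense. Hence the general five-dimensional linear section of $G$ containing such a quadric is the projection of a nodal hyperplane section of $\Sigma$.*

### Previous proofs

The original proof is [IR, Theorem 3.3.4 and Corollary 3.3.10]; we use the numbering of the 2002 preprint. It constructs a rank two sheaf with six sections on the blow-up of the node, and then studies the resulting map to $G$. Other constructions of the rank two bundle are given by Kuznetsov [Ku] and Han [H, §1].

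The simplest earlier proof known to us is Kapustka's [Ka]. Using the classification of orbits of hyperplanes, he finds an action of $\mathrm{SL}_2$ on each side. He decomposes both ambient spaces as $(S^4\mathbf C^2\oplus\mathbf C)^{\oplus2}$, and compares three families of defining quadrics, described by equivariant maps and syzygies.

### What is new

We compare parametrizations instead of equations, so the equations of the projection are never needed. The comparison reduces to one identity between $2\times2$ minors, formula (4) below. The converse follows from Cramer's rule.

The proof of Theorem 1 uses no vector bundles, no decomposition of representations, no quoted orbit classification and no result from the papers above. It works in every characteristic, gives the projective equivalence by a formula over $\mathbf Z$, and makes "general" explicit as the nonvanishing of one determinant.

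Section 4, which is not needed for Theorem 1, determines exactly which linear sections occur. This recovers [IR, Corollary 3.3.10], with a necessary correction to one of its conditions.

### Sources of the ingredients

The ingredients are known.

- Tangent hyperplane sections of $\Sigma$ become linear in a suitable chart. This is familiar from the theory of Monge–Ampère equations [FHK, §3.5].
- The span of the minors of a Hankel matrix does not depend on its shape. This is classical; see [GP].
- The normal form in Step 6 is a case of Kronecker's normal form for matrix pencils.

The closest antecedent of our computation is [H, §4]. There Han identifies, in coordinates, Fano fourfolds of genus 9 with the congruences of lines that De Poi and Mezzetti [DM] study in connection with completely exceptional Monge–Ampère equations. Those equations are linear relations among Hankel minors, so we do not claim the coordinates as new. Our contribution is the short, complete proof of both directions of the theorem.

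## 2. Coordinates

**The Lagrangian Grassmannian.** We use the standard facts that $\mathrm{Sp}_6$ acts transitively on $\Sigma$ and that $\operatorname{Pic}\Sigma$ is generated by $\mathcal O(1)$. By the second fact, every hyperplane section of $\Sigma$ is integral.

Write the Plücker coordinates as $[u:X:Y:z]$, with $X$ and $Y$ symmetric $3\times3$ matrices. The charts $u\neq0$ and $z\ne0$ consist of the row spaces of $(I\,|\,X)$ and of $(Y\,|\,I)$. Their points are, respectively,
$$[1:X:\operatorname{adj}X:\det X]\qquad\text{and}\qquad[\det Y:\operatorname{adj}Y:Y:1],$$
where $\operatorname{adj}$ denotes the matrix of cofactors. Put $p=[1:0:0:0]$.

For $g\in\mathrm{GL}_3$ and $B$ symmetric, the substitutions $Y\mapsto gYg^T$ and $Y\mapsto Y+B$ of the second chart come from the symplectic matrices
$$\begin{pmatrix}g^T&0\\0&g^{-1}\end{pmatrix},\qquad\begin{pmatrix}I&0\\B&I\end{pmatrix}.$$
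Both fix $p$. The translations $X\mapsto X+B$ of the first chart also come from $\mathrm{Sp}_6$.

**The Grassmannian.** Choose a basis $e_0,e_1,f_0,\dots,f_3$ of $V$, and put $W=\langle f_0,\dots,f_3\rangle$. Write an element of $\wedge^2V$ as
$$\omega=z\,e_0\wedge e_1+e_0\wedge w_1+w_0\wedge e_1+m,\qquad w_i=\sum_ja_{ij}f_j,\quad m\in\wedge^2W .$$
The chart $z=1$ of $G$ consists of the products $(e_0+w_0)\wedge(e_1+w_1)$. On it, the $2\times4$ matrix $A=(a_{ij})$ is arbitrary, and the coordinates $m_{ij}$ of $m=w_0\wedge w_1$ are the $2\times2$ minors of $A$. Since the chart is dense,
$$z\,m=w_0\wedge w_1\quad\text{on all of }G. \tag{1}$$

Define $L_0$ by requiring $A$ to be a Hankel matrix:
$$L_0:\qquad a_{1,j}=a_{0,j+1}\qquad(j=0,1,2). \tag{2}$$
Then $Z_0=G\cap L_0$ contains the smooth four-dimensional quadric $\mathrm{Gr}(2,W)$, on which $z=0$ and $A=0$.

## 3. Proof of Theorem 1

### Step 1. Every nodal section is equivalent to $H_0=\Sigma\cap\{y_{13}=y_{22}\}$

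Move the node to $p$. The first chart shows that the hyperplane has an equation $\ell(Y)+cz=0$ with $\ell$ linear, and that the tangent cone is $\ell(\operatorname{adj}X)=0$.

Replacing $y_{ij}$ by $\xi_i\xi_j$ identifies $\ell$ with a ternary quadratic form, on which $Y\mapsto gYg^T$ acts by a linear change of variables. We may therefore assume that this form either does not involve $\xi_3$ or equals $\xi_1\xi_3-\xi_2^2$.

In the first case $\ell(\operatorname{adj}X)$ has the shape
$$x_{33}\cdot(\text{linear form})+(\text{quadratic form in }x_{13},x_{23}).$$
It depends on at most four linear forms in the six variables, so $p$ is not a node.

In the second case $\ell=y_{13}-y_{22}$, and
$$\ell(\operatorname{adj}X)=x_{12}x_{23}-x_{11}x_{33}+x_{13}(x_{13}-x_{22}) \tag{3}$$
is nondegenerate. A translation $Y\mapsto Y+B$ now makes $c=0$. Thus $H_0$ has a node at $p$, and every section with a node is $\mathrm{Sp}_6$-equivalent to it.

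### Step 2. The Hankel identity

On the two charts $z=1$, the schemes $H_0$ and $Z_0$ are the affine spaces $\mathbf A^5$ of matrices
$$Y=\begin{pmatrix}a_0&a_1&a_2\\a_1&a_2&a_3\\a_2&a_3&a_4\end{pmatrix}
\qquad\text{and}\qquad
A=\begin{pmatrix}a_0&a_1&a_2&a_3\\a_1&a_2&a_3&a_4\end{pmatrix}.$$
The minors of $A$ are $m_{ij}=a_ia_{j+1}-a_{i+1}a_j$ for $0\le i<j\le3$. Computing the cofactors of $Y$ gives
$$\operatorname{adj}Y=\begin{pmatrix}m_{23}&-m_{13}&m_{12}\\-m_{13}&m_{03}+m_{12}&-m_{02}\\m_{12}&-m_{02}&m_{01}\end{pmatrix}. \tag{4}$$
The right side defines a linear isomorphism from $\wedge^2W$ to the space of symmetric $3\times3$ matrices.

Projection from $p$ forgets $u$. Since $H_0$ is irreducible, its projection is the closure of the set of points
$$[\operatorname{adj}Y:a_0:\dots:a_4:1]\in\mathbf P^{11}.$$
By (4), a linear isomorphism $\mathbf P^{11}\to L_0$ takes these to the points $[(m_{ij}):a_0:\dots:a_4:1]$. It therefore identifies the projection of $H_0$ with the closure of $Z_0\cap\{z\ne0\}$.

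The same substitution turns (3) into $-(m_{01}m_{23}-m_{02}m_{13}+m_{03}m_{12})$. So $\mathrm{Gr}(2,W)$ corresponds to the projectivized tangent cone at the node.

### Step 3. The scheme $Z_0$ is integral

We show that $Z_0\cap\{z=0\}$ has dimension at most four. At a point of this set, $A$ has rank at most one by (1).

If $A=0$, the point lies on the fourfold $\mathrm{Gr}(2,W)$.

Otherwise $w_0=sw$ and $w_1=tw$, with $w\neq0$ and $(s:t)\in\mathbf P^1$. By (2), $w$ is proportional to $(s^3,s^2t,st^2,t^3)$. The two-dimensional subspace represented by
$$\omega=(te_0-se_1)\wedge w+m$$
lies in $\langle te_0-se_1\rangle\oplus W$. It also contains $w$, as one sees by contracting $\omega$ with $e_0^*$ and $e_1^*$. For each $(s:t)$, the subspaces with these two properties form a $\mathbf P^3$. This proves the bound.

The scheme $Z_0$ is cut out by three equations in the smooth eightfold $G$. Each of its irreducible components thus has dimension at least five, and so meets the chart $z\neq0$. In that chart $Z_0$ is $\mathbf A^5$. Hence $Z_0$ is irreducible of dimension five and generically reduced. Being a complete intersection in $G$, it has no embedded components, so it is reduced.

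This proves (a), and shows that the projection in Step 2 is all of $Z_0$.

### Step 4. The node is the only singular point of $H_0$

At a singular point $[u:X:Y:z]$ of $H_0$, the form $\ell=y_{13}-y_{22}$ vanishes on the tangent space of the affine cone over $\Sigma$. We obtain tangent vectors by differentiating the three substitutions of Section 2, extended linearly to $k^{14}$.

- The translations of $Y$ give $z\,\ell(B)=0$ for all symmetric $B$. So $z=0$.
- The translations of $X$ show that $X$ is a critical point of the nondegenerate form (3). So $X=0$.
- The action of $\mathrm{GL}_3$ gives $\ell(DY+YD^T)=0$ for all $3\times3$ matrices $D$. The matrix units $D=E_{1j}$ and $D=E_{3j}$ yield $y_{j3}=y_{j1}=0$ for all $j$. Since $y_{22}=y_{13}$, we get $Y=0$.

The point is therefore $p$. This completes (b).

### Step 5. Every four-dimensional quadric in $G$ is a $\mathrm{Gr}(2,W)$

This is well known; we include a proof. Let $P:\wedge^2V\to\wedge^4V$ be the map whose coordinates are the Plücker quadrics, so that
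$$P(b_1\wedge b_2+b_3\wedge b_4)=b_1\wedge b_2\wedge b_3\wedge b_4 .$$
Suppose that $G$ contains a quadric $\{q=0\}\subset\mathbf P(E)$, where $\dim E=6$. Then $P|_E=q\cdot\eta$ for a fixed $\eta\in\wedge^4V$. We have $\eta\ne0$, because $G$ contains no $\mathbf P^5$: pairwise incident lines in $\mathbf P(V)$ are concurrent or coplanar.

A point $\omega\in E$ with $q(\omega)\ne0$ lies on a secant or tangent line of the quadric, hence of $G$. So $\omega=b_1\wedge b_2+b_3\wedge b_4$ for some vectors $b_i$, and $b_1\wedge\dots\wedge b_4=q(\omega)\eta\neq0$. The four-dimensional space $W=\langle b_1,\dots,b_4\rangle$ thus depends only on $\eta$. It follows that $E=\wedge^2W$ and that the quadric is $\mathrm{Gr}(2,W)$.

### Step 6. The converse

By Step 5, after applying an element of $\mathrm{GL}(V)$, any $L$ as in (c) contains $\mathbf P(\wedge^2W)$ for our fixed $W$. It is then given by three independent equations
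$$Mw_1-Nw_0=z\gamma, \tag{5}$$
where $M,N$ are $3\times4$ matrices and $\gamma\in k^3$. The family in (c) is therefore the image of the product of $\mathrm{GL}(V)$ with an open set of triples $(M,N,\gamma)$. In particular it is irreducible.

Let $v(t)=v_0+v_1t+v_2t^2+v_3t^3$ be the vector of signed maximal minors of $N-tM$. Cramer's rule gives $(N-tM)v(t)=0$, that is,
$$Nv_0=0,\qquad Nv_{j+1}=Mv_j\quad(j=0,1,2),\qquad Mv_3=0. \tag{6}$$
Put
$$\Delta=\det(v_0,v_1,v_2,v_3).$$
For $L_0$ we have $M=(I\,|\,0)$, $N=(0\,|\,I)$ and $v(t)=\pm(1,t,t^2,t^3)$. So $\Delta\ne0$ is a nonempty open condition.

Assume $\Delta\neq0$, and take $f_j=v_j$ as the basis of $W$. By (6),
$$Mw_1-Nw_0=\sum_{j=0}^2(a_{1,j}-a_{0,j+1})\,Nv_{j+1}.$$
The matrix $N$ has rank three, since its vector of minors $v_0$ is nonzero. Hence $Nv_1,Nv_2,Nv_3$ is a basis of $k^3$. If $\gamma_0,\gamma_1,\gamma_2$ are the coordinates of $\gamma$ in this basis, then (5) reads
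$$a_{1,j}-a_{0,j+1}=z\gamma_j\qquad(j=0,1,2).$$
Replacing $e_1$ by $e_1+\sum_j\gamma_jf_j$ changes $a_{1,j}$ to $a_{1,j}-z\gamma_j$ and leaves $z$ and $w_0$ unchanged. The equations become (2).

Thus $L\in\mathrm{GL}(V)\cdot L_0$ whenever $\Delta\ne0$. This orbit is therefore dense in the family, and an orbit is open in its closure. This proves (c). ∎

## 4. Exactly which sections occur

We regard the equations of $L$ as a space $L^\perp\subset\wedge^2V^*$ of alternating forms. Singular loci carry their reduced structure.

**Theorem 2.** *Let $L\cong\mathbf P^{11}$, and suppose that $Z=G\cap L$ has dimension five. The following are equivalent.*

**(i)** *$Z$ contains a four-dimensional quadric, and $\operatorname{Sing}Z$ is a Veronese surface.*

**(ii)** *$Z$ contains a four-dimensional quadric, and every nonzero form in $L^\perp$ has rank four.*

**(iii)** *$Z$ is projectively equivalent to the projection of a nodal hyperplane section of $\Sigma$ from its node.*

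**(iv)** *$L\in\mathrm{GL}(V)\cdot L_0$.*

*Proof.* The affine tangent space of $G$ at a subspace $U$ is $U\wedge V$. So a point $U\in Z$ is singular if and only if $U\subset\ker\beta$ for some nonzero $\beta\in L^\perp$.

(iv) ⇒ (iii). This is Theorem 1(b).

(iii) ⇒ (i). Condition (i) is invariant under projective equivalence, so it suffices to check it for $Z_0$. The forms in $L_0^\perp$ are
$$\beta_\lambda=e_0^*\wedge\sum_{j=0}^2\lambda_jf_j^*+e_1^*\wedge\sum_{j=0}^2\lambda_jf_{j+1}^* .$$
For $\lambda\ne0$, the kernel of $\beta_\lambda$ is the kernel in $W$ of the rank two matrix
$$\begin{pmatrix}\lambda_0&\lambda_1&\lambda_2&0\\0&\lambda_0&\lambda_1&\lambda_2\end{pmatrix}.$$
This is a point of $\mathrm{Gr}(2,W)\subset Z_0$. Up to sign and order, its Plücker coordinates are
$$\lambda_0^2,\quad\lambda_0\lambda_1,\quad\lambda_0\lambda_2,\quad\lambda_1^2-\lambda_0\lambda_2,\quad\lambda_1\lambda_2,\quad\lambda_2^2 .$$
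These form a basis of the quadratic forms in $\lambda$, so $\operatorname{Sing}Z_0$ is a Veronese surface.

(i) ⇒ (ii). By Step 5, the forms in $L^\perp$ have a common four-dimensional isotropic subspace, so they have rank at most four. Suppose that $\beta\in L^\perp$ has rank two. The four-dimensional quadric $\mathrm{Gr}(2,\ker\beta)$ lies in the hyperplane $\beta=0$. Its intersection with $Z$ is thus cut out by two linear equations, and so contains a line. This line lies in $\operatorname{Sing}Z$, but a Veronese surface contains no line.

(ii) ⇒ (iv). Write $L$ in the form (5). By Step 6, it suffices to show that $\Delta\neq0$.

First, $sN-tM$ has rank three for every $(s:t)\in\mathbf P^1$. Otherwise $\lambda M$ and $\lambda N$ are linearly dependent for some row vector $\lambda\neq0$. The corresponding combination of the equations (5) is then a nonzero element of $\wedge^2\langle e_0^*,e_1^*,\lambda M,\lambda N\rangle$. This span has dimension at most three, so the form has rank two, contrary to (ii).

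We therefore have an exact sequence of vector bundles on $\mathbf P^1$,
$$0\to\mathcal O(-3)\xrightarrow{\ \sum s^{3-j}t^jv_j\ }W\otimes\mathcal O\xrightarrow{\ sN-tM\ }\mathcal O(1)^{\oplus3}\to0 .$$
Dualize it and take global sections. Since $H^0(\mathcal O(-1))=0$, the map $W^*\to H^0(\mathcal O(3))$ given by $\mu\mapsto\sum\mu(v_j)s^{3-j}t^j$ is injective. Hence the $v_j$ span $W$, and $\Delta\ne0$. ∎

**Remark.** In the 2002 preprint of [IR], condition (ii) of Corollary 3.3.10 omits the quadric. It relies on Proposition 3.3.9 there, which asserts that the planes of alternating forms of constant rank four form a single orbit. Over $\mathbf C$ there are in fact four orbits, by Manivel and Mezzetti [MM, Theorem 4]. The plane $\mathbf P(L_0^\perp)$ is their $\pi_t$.

The quadric cannot be omitted. Over $\mathbf C$, fix a nonzero $b\in V$, and let $L^\perp$ be a general three-dimensional space of alternating forms on $V/\langle b\rangle$. Its nonzero members have rank four, because the forms of rank two have codimension three. The section $Z$ has dimension five: it is the union of the $\mathbf P^4$ of subspaces containing $b$ and an $\mathbf A^2$-bundle over a threefold in $\mathrm{Gr}(2,5)$.

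The forms have no common three-dimensional isotropic subspace in $V/\langle b\rangle$, since each such subspace imposes nine conditions and $\dim\mathrm{Gr}(3,5)=6$. By Step 5, $Z$ contains no four-dimensional quadric, so (iii) fails. This correction does not affect Theorem 1.
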